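\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Coloring $t$-perfect graphs: 23 colors suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every $t$-perfect graph is 23-colorable. Shepherd asked whether four colors are always enough. We do not reach this value, but the best bound known so far was 186. The main step is that graphs with no odd wheel $t$-minor and no odd cycle of length less than 25 are 12-colorable. The proof adapts the Parity Changing Paths of Lagoutte: three blocks are enough to find an odd wheel, and each block is obtained by deleting at most two stable sets.
\end{abstract}

\section{Introduction}

The \emph{stable set polytope} of a graph $G$ is the convex hull of the incidence vectors of its stable sets. Its points satisfy $0\le x_v\le 1$ for every vertex $v$, $x_u+x_v\le 1$ for every edge $uv$, and $\sum_{v\in C}x_v\le (|C|-1)/2$ for every odd cycle $C$. Following Chv\'atal \cite{Chv}, we call $G$ \emph{$t$-perfect} if these inequalities describe the polytope. We call it \emph{$h$-perfect} if they do so together with the inequalities $\sum_{v\in Q}x_v\le1$ for all cliques $Q$. Both classes are closed under taking induced subgraphs.

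A $t$-perfect graph has fractional chromatic number at most 3, but its chromatic number is much less understood. Laurent and Seymour found a 4-chromatic example (see \cite[p.~1207]{Sch}). In 1994, Shepherd asked whether every $t$-perfect graph is 4-colorable \cite[8.14]{JT}, and Seb\H{o} conjectured that three colors suffice in the triangle-free case (see \cite{BS}). No finite bound was known until Chudnovsky, Cook, Davies, Oum and Tan \cite{CCDOT} obtained 199053. Novakovi\'c and Weltge \cite{NW} then refined their argument and lowered the bound to 186.

Both proofs go through forbidden substructures, and so does ours. If the neighborhood of a vertex $v$ is stable, the \emph{$t$-contraction} at $v$ merges $v$ and its neighbors into one vertex. A \emph{$t$-minor} is obtained by vertex deletions and $t$-contractions. An \emph{odd wheel} consists of an odd cycle and one more vertex adjacent to the whole cycle; the smallest is $K_4$. Odd wheels are not $t$-perfect, and Gerards and Shepherd proved that $t$-minors of $t$-perfect graphs are $t$-perfect. This gives:

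\begin{theorem}[\cite{GS}, see also {\cite[Section 2]{CCDOT}}]\label{th:GS}
No $t$-perfect graph has an odd wheel as a $t$-minor.
\end{theorem}

\paragraph{Contribution} Our main result is the following.

\begin{theorem}\label{th:main}
Every $t$-perfect graph is 23-colorable, and 22-colorable if it is triangle-free. Every $h$-perfect graph $G$ satisfies $\chi(G)\le\omega(G)+20$.
\end{theorem}

The questions of Shepherd and Seb\H{o} remain open. As in \cite{CCDOT}, we first treat graphs of large \emph{odd girth} (the length of a shortest odd cycle), and then deduce the general case.

We need some notation. We write $d$ for the distance in $G$, and $d_H$ for the distance in an induced subgraph $H$. Vertex sets are identified with the subgraphs they induce. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. For a path $R$, we write $|R|$ for its length and $vRv'$ for its subpath between $v$ and $v'$. Let $R$ be an induced path or cycle and $v\notin R$. A \emph{sector} of $v$ on $R$ is a subpath of $R$ whose two ends are adjacent to $v$ and whose interior vertices are not. It is \emph{odd} or \emph{even} according to its length.

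A \emph{levelling} of a connected graph is the partition $(N_0,N_1,\ldots)$ of its vertices by their distance to a fixed vertex. Using one palette on the odd levels and another on the even ones shows that some level has chromatic number at least $\chi(G)/2$. A \emph{parent} of a vertex of $N_i$ is a neighbor in $N_{i-1}$. The \emph{lift} $L(K)$ of a set $K\subseteq N_k$ is the set of all parents of vertices of $K$.

Our main tool is the \emph{Parity Changing Path} (PCP) of Lagoutte \cite{Lag}, itself derived from the Trinity Changing Paths of Bonamy, Charbit and Thomass\'e \cite{BCT}. A PCP is a chain of blocks, each of which can be crossed by induced paths of both parities. It is rooted in the previous level of a levelling, and it ends in a reserve of large chromatic number.

The arithmetic ropes of \cite{CCDOT,NW} are similar chains, closed into a cycle; those of \cite{CCDOT} have five blocks. We keep the chain open and use three blocks. The middle one provides an odd cycle, and the other two adjust parities. Moreover, a block in \cite{Lag} halves the chromatic number of the reserve, whereas here it lowers it by at most two. The steps are as follows.

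\begin{enumerate}[label=(\roman*)]
\item\label{s1} We describe two configurations that contain an odd wheel $t$-minor (Lemma \ref{lem:wheel}).
\item\label{s2} Deleting one stable set moves the reserve far from a given edge and a given vertex (Lemma \ref{lem:far}).
\item\label{s3} Deleting one stable set produces a block (Lemmas \ref{lem:block} and \ref{lem:routes}).
\item\label{s4} Blocks can be put one after the other with no unwanted edge (Lemma \ref{lem:link}).
\item\label{s5} In a level of chromatic number at least 7, we grow a PCP with three blocks. We join its two ends and its middle block through the previous levels, and find an odd wheel $t$-minor.
\end{enumerate}

\section{Forbidding short odd cycles}

The goal of this section is the following statement.

\begin{lemma}\label{lem:girth}
Every graph of odd girth at least 25 with no odd wheel $t$-minor is 12-colorable.
\end{lemma}

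We begin with step \ref{s1}. If the interior vertices of a sector have degree two, a $t$-contraction at one of them shortens the sector by two. In this way an even sector can be \emph{collapsed} to a single vertex. Both parts of the next lemma are known (see \cite{CCDOT,GS}); we include the short proofs.

\begin{lemma}\label{lem:wheel}
Each of the following graphs has an odd wheel $t$-minor:
\begin{enumerate}[label=(\alph*)]
\item an induced odd cycle together with a vertex that has at least two odd sectors on it;
\item a subdivision of $K_4$ in which the four subdivided triangles are odd cycles, and no two disjoint edges of $K_4$ are both left unsubdivided.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The number of odd sectors is odd, hence at least three. Collapse the even sectors and shorten the odd ones to single edges.

(b) Let $1,2,3,4$ be the branch vertices. Each triangle contains an even number of even paths, so the even paths form a cut of $K_4$. This cut is empty, a star or a 4-cycle. If it is a 4-cycle, we may assume that the odd paths are $12$ and $34$, and that $12$ has length at least 3. The $t$-contraction at $1$ shortens the three paths at $1$ by one, and turns the cut into the star at $2$. If the cut is a star, the $t$-contraction at its center makes all six paths odd. Finally, odd paths can be shortened to single edges, which gives $K_4$.
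\end{proof}

In the rest of this section, $G$ has odd girth at least 25. Hence every closed walk of length at most 24 is even. Here is step \ref{s2}.

\begin{lemma}\label{lem:far}
Let $e$ be an edge of $G$.
\begin{enumerate}[label=(\alph*)]
\item For every vertex $x$ and every connected set $K$ with $\chi(K)\ge3$, there is a connected set $K'\subseteq K$ with $\chi(K')\ge\chi(K)-1$, $d(K',e)\ge6$ and $d(K',x)\ge4$.
\item For every edge $e'$ disjoint from $e$, the vertices at distance at most 5 from $e$ or $e'$ induce a bipartite graph.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $d(x,e)\ge11$, let $o$ be either end of $e$. Otherwise the distances from $x$ to the two ends of $e$ differ by one, and we let $o$ be the end for which $d(x,o)$ is odd; then $d(x,o)\le 11$. Set
\[S=\{v: d(v,o)\in\{0,2,4,6\}\}\cup\{v: d(v,x)\in\{1,3\}\}.\]
An edge inside one of these two sets would give an odd closed walk of length at most 13. An edge between them is impossible if $d(x,e)\ge11$, and otherwise gives an odd closed walk of length at most $6+1+3+11=21$. So $S$ is stable.

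If $v\notin S$ satisfies $d(v,o)\le6$ or $d(v,x)\le3$, then all its neighbors are in $S$. A component $K'$ of $K\setminus S$ with maximum chromatic number has at least two vertices, so it contains no such $v$.

(b) Grow a breadth-first forest of depth at most 5 from the four ends, and add $e$ and $e'$. We get two disjoint trees of diameter at most 11 that span the set. Color them properly with two colors. If some edge joins the trees, choose the colors so that this edge is properly colored too. Any other edge closes, with edges already considered, a cycle of length at most 24. This cycle is even, so the edge is properly colored.
\end{proof}

We now define our blocks. Let $H$ be an induced subgraph of $G$. A \emph{block} of $H$ with \emph{origin} $r$ consists of an induced path $P$ of $H$ from $r$ to some vertex $u$, a vertex $u'$ of $P$, and a walk
\[u'\,w\,a\,s\,z\,b\,c\,u\]
of $H$, such that:
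\begin{enumerate}[label=(B\arabic*)]
\item $|u'Pu|$ is even and positive;
\item $d_H(z,u)=3$ and $d_H(z,P-u)\ge4$;
\item $d_H(s,v)\ge4$ for every vertex $v$ that precedes $u'$ on $P$.
\end{enumerate}
The set $J=\{w,a,s,z,b,c\}$ is the \emph{junction}, and $sz$ is the \emph{middle edge}. The vertices of $J$ are within distance 2 of the middle edge, and $u$ is within distance 3. By (B1) and (B2), $J$ is disjoint from $P$, and $w$ is the only vertex of $J$ with a neighbor in $P-u$. By (B3), the first neighbor of $w$ on $P$ is $u'$.

A set $K\subseteq V(H)$ is \emph{behind} the block if it is connected, contains $z$, and satisfies $d_H(K,P-u)\ge3$. Such a set is anticomplete to $P$ and to $w$.

The next lemma is the heart of step \ref{s3}. It combines the path argument of Gy\'arf\'as \cite{Gya} with the choice of an earliest vertex, as in the gradings of \cite{CSSS}.

\begin{lemma}\label{lem:block}
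Let $H$ be an induced subgraph of $G$, let $K\subseteq D\subseteq V(H)$ be connected sets with $\chi(K)\ge3$, and let $r\in D$. Then $H$ has a block with origin $r$ and $P\subseteq D$, and some set $K'\subseteq K$ behind it satisfies $\chi(K')\ge\chi(K)-1$.
\end{lemma}

\begin{proof}
Build a spanning tree of $D$ by exploring $r$. To explore a vertex, first attach to it all its neighbors in $D$ that are not yet in the tree, and then explore these recursively, one after the other. Let $P_v$ be the tree path from $r$ to $v$, and let $h(v)=|P_v|$. For $v\ne r$, let $v^-$ be the vertex just before $v$ on $P_v$. Each $P_v$ is an induced path. Moreover:
\begin{equation}\label{eq:tree}
\text{for every edge $v_1v_2$ of $D$, either $v_2^-\in P_{v_1}$ or $v_1^-\in P_{v_2}$.}
\end{equation}
Indeed, suppose that $v_1$ is explored first. Once $v_1$ has attached its neighbors, $v_2$ is in the tree but unexplored. So the exploration of $v_2^-$ is still running, and $v_2^-\in P_{v_1}$.

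For $v\in D$, let $\pi(v)$ be the first vertex of $P_v$ with $d_H(\pi(v),v)\le3$. Set
\[\tau(v)=h(\pi(v)),\qquad \lambda(v)=\tau(v)+d_H(\pi(v),v)\bmod 2.\]
If $\tau(v)\ge1$, then $d_H(\pi(v),v)=3$. By (\ref{eq:tree}), for every edge $v_1v_2$ of $D$, the vertices $\pi(v_1)$ and $\pi(v_2)$ lie on a common tree path starting at $r$. If $\tau(v_1)=\tau(v_2)$, they are therefore equal, and then $\lambda(v_1)\ne\lambda(v_2)$ because there is no short odd cycle.

Call $v$ \emph{bad} if it has a neighbor $v'\in D$ with $\tau(v')<\tau(v)$ and $\lambda(v')=\lambda(v)$. Thus every edge of $D$ whose ends have the same value of $\lambda$ has a bad end. It follows that
\[S=\{v\in D:\lambda(v)=0\text{ and $v$ is not bad}\}\]
is stable, and that every edge of $D\setminus S$ has a bad end.

Let $K'$ be a component of $K\setminus S$ with maximum chromatic number. It has at least two vertices, so each of its vertices is bad or has a bad neighbor in $K'$. Choose a bad vertex $z\in K'$ with $\tau(z)$ minimum, and a neighbor $s$ which witnesses that $z$ is bad. Set $u=\pi(z)$, $u'=\pi(s)$ and $P=P_u$.

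Then $u'\in P-u$, and (B2) and (B3) hold by the definition of $\pi$. Since $d_H(z,u')\ge4$, we have $d_H(s,u')=3$. Hence $\lambda(s)=\lambda(z)$ gives (B1). Shortest paths from $u'$ to $s$ and from $z$ to $u$ complete the block.

It remains to prove that $d_H(K',P-u)\ge3$. Let $v_0\in K'$ minimize $h$, and set $\delta=h(v_0)$. By (\ref{eq:tree}) and connectivity, all the paths $P_v$ with $v\in K'$ have the same first $\delta$ vertices. Again by (\ref{eq:tree}), $\tau$ is at most $\delta$ on $v_0$ and on all its neighbors in $D$. One of these is a bad vertex of $K'$, so $\tau(z)\le\delta$. The path $P-u$ has $\tau(z)$ vertices, so it is an initial part of $P_v$ for every $v\in K'$.

If $v\in K'$ is bad, then $\tau(v)\ge\tau(z)$, and therefore $d_H(v,P-u)\ge4$. Every other vertex of $K'$ is adjacent to such a vertex, which finishes the proof.
\end{proof}

Blocks do change parity:

\begin{lemma}\label{lem:routes}
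Consider a block with origin $r$. Let $Y$ be a set of vertices within distance 3 of $z$, anticomplete to $P$, such that $(J-w)\cup Y$ is connected. Then for every $v\in Y$, the set $P\cup J\cup Y$ contains induced $rv$-paths of both parities. One of them, the \emph{long route}, consists of $P$ followed by vertices of $(J-w)\cup Y$. The other consists of $rPu'$ followed by $w$ and by vertices of $(J-w)\cup Y$.
\end{lemma}

\begin{proof}
For the first path, follow $P$ and then a shortest $uv$-path in $\{u\}\cup(J-w)\cup Y$. For the second, follow $rPu'$, the edge $u'w$, and a shortest $wv$-path in $J\cup Y$. Both are induced. The ball of radius 3 around $z$ is bipartite, with $u$ and $w$ on the same side. So the two shortest paths have the same parity, and (B1) concludes the proof.
\end{proof}

We turn to step \ref{s4}. Fix a levelling and a level $N_k$.

\begin{lemma}\label{lem:link}
Let $K'\subseteq N_k$ be behind a block of $H$ with middle edge $e$, and suppose that $L(K')\subseteq V(H)$. Let $K''\subseteq K'$ be connected, with $d(K'',e)\ge6$. Then there are a connected set $D$ with $K''\subseteq D\subseteq K'$, and a vertex $p\in D\setminus J$ with a neighbor in $J-w$, such that $(D-p)\cup L(K'')$ is anticomplete to $P\cup J$.
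\end{lemma}

\begin{proof}
Delete from $K'$ the vertices that belong to $J$ or have a neighbor in $J$, and let $D_0$ be the component that contains $K''$. Since $K'$ is connected and contains $z$, some $p\in K'\setminus D_0$ has a neighbor in $D_0$. Then $p\notin J$, and $p$ has a neighbor in $J$, which is not $w$. Set $D=D_0\cup\{p\}$.

The set $D_0$ is anticomplete to $P\cup J$. A vertex of $L(K'')$ belongs to $H$ and has a neighbor in $K'$, so it is anticomplete to $P-u$. It is at distance at least 5 from $e$, so it is also anticomplete to $J\cup\{u\}$.
\end{proof}

We can now carry out step \ref{s5}.

\begin{proof}[Proof of Lemma \ref{lem:girth}]
Suppose that $\chi(G)\ge13$. We may assume that $G$ is connected. Take a levelling, a level $N_k$ and a connected set $K_1\subseteq N_k$ with $\chi(K_1)\ge7$. Since $N_k$ contains an edge, $k\ge12$.

\medskip\noindent\emph{The first block.}
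Let $x_0\in L(K_1)$, and let $y_0$ be a parent of $x_0$. Set $D_1=K_1\cup\{x_0,y_0\}$ and $H_1=G[D_1\cup L(K_1)]$. Lemma \ref{lem:block} gives a block of $H_1$ with origin $y_0$, and a set $K_1'\subseteq K_1$ behind it with $\chi(K_1')\ge6$. Call $P_1$, $u_1$, $J_1$ and $e_1$ its path, the end of this path, its junction and its middle edge. The first two vertices of $P_1$ are $y_0$ and $x_0$, and by (B1) they both belong to $P_1-u_1$.

Lemma \ref{lem:far}(a) gives a connected set $K_2\subseteq K_1'$ with $\chi(K_2)\ge5$ and $d(K_2,e_1)\ge6$. Let $D_2$ and $p_1$ be given by Lemma \ref{lem:link}, and set $H_2=G[D_2\cup L(K_2)]$.

\medskip\noindent\emph{The second block.}
Lemma \ref{lem:block} gives a block of $H_2$ with origin $p_1$, path $P_2\subseteq D_2$, junction $J_2$ and middle edge $e_2$. It also gives a set $K_2'\subseteq K_2$ behind this block with $\chi(K_2')\ge4$. From now on, the letters $u',w,a,s,z,b,c,u$ refer to this block. Since $z\in K_2$, the edges $e_1$ and $e_2$ are disjoint.

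If $w$ has an odd sector on $P_2$, let $I$ be such a sector. Otherwise, let $I$ be the subpath of $P_2$ from the last neighbor of $w$ to $u$; it has even length by (B1). In both cases, $I$ extends to an odd closed walk whose other vertices are in $J_2$. By Lemma \ref{lem:far}(b), this walk has a vertex $f$ with
\[d(f,e_1)\ge6\quad\text{and}\quad d(f,e_2)\ge6.\]
The set $J_2$ and the ends of $I$ are within distance 3 of $e_2$, so $f$ is an interior vertex of $I$. Let $x$ be a parent of $f$, and let $y$ be a parent of $x$.

Lemma \ref{lem:far}(a) gives a connected set $K_3\subseteq K_2'$ with $\chi(K_3)\ge3$, $d(K_3,e_2)\ge6$ and $d(K_3,x)\ge4$. Let $D_3$ and $p_2$ be given by Lemma \ref{lem:link}, and set $H_3=G[D_3\cup L(K_3)]$.

\medskip\noindent\emph{The third block.}
Lemma \ref{lem:block} gives a block of $H_3$ with origin $p_2$ and path $P_3\subseteq D_3$, whose vertex $z_3$ (playing the role of $z$) is in $K_3$. Let $x_3$ be a parent of $z_3$, and let $y_3$ be a parent of $x_3$. We record the following facts.

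\begin{enumerate}[label=(N\arabic*)]
\item The graph $H_2-p_1$ is anticomplete to $P_1\cup J_1$, and it contains $H_3$. The graph $H_3-p_2$ is anticomplete to $P_2\cup J_2$.
\item The vertex $x$ is anticomplete to $P_1\cup J_1\cup J_2$ and to $H_3$. It has no common neighbor with a vertex of $J_2$.
\item Neither $y$ nor $y_3$ has a neighbor in $J_1\cup J_2$. Moreover, $y$ has no neighbor in $H_3$, and $y_3$ is not adjacent to $x$.
\end{enumerate}

Fact (N1) comes from Lemma \ref{lem:link}. For (N2), note that $x\in V(H_1)$ has the neighbor $f\in K_1'$, so it is anticomplete to $P_1-u_1$. If $x$ had a neighbor in $K_2'$, it would belong to $H_2$ and give $d_{H_2}(K_2',f)\le2$. This is impossible, as $f\in P_2-u$. So $x$ is anticomplete to $D_3$. The rest of (N2) follows from $d(x,e_1)\ge5$, $d(x,e_2)\ge5$ and $d(x,L(K_3))\ge3$. For (N3), both $y$ and $y_3$ are at distance at least 4 from $e_1$ and from $e_2$, and $d(K_3,x)\ge4$.

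We apply Lemma \ref{lem:routes} to the three blocks, with $Y$ equal to $\{p_1\}$, $\{p_2\}$ and $\{x_3,y_3\}$ respectively. We obtain:
\begin{itemize}
\item two \emph{left routes} from $y_0$ to $p_1$, of different parities;
\item the long route $R$ of the second block, from $p_1$ to $p_2$;
\item two \emph{right routes} from $p_2$ to $y_3$, of different parities.
\end{itemize}

\noindent\emph{The previous levels.}
The vertices $x_0,y_0,y,y_3$ are distinct by (N1)--(N3). Let $T$ be a minimal connected induced subgraph of
\[G[N_0\cup\dots\cup N_{k-3}\cup\{x_0,y_0,y,y_3\}]\]
that contains these four vertices. By minimality, each vertex of an induced cycle of $T$ is one of the four, or separates one of them from the rest of the cycle. So induced cycles of $T$ have length at most 4, and $T$ is bipartite.

If a left route contains $x_0$, we delete $y_0$ from it. Each left route now meets $T$ only in its first vertex, and its first edge is the only edge between $T$ and its other vertices. For $y$ and $y_3$ this follows from (N3), and for $x_0$ and $y_0$ from the fact that routes are induced. The one exception is a route that avoids $x_0$. But then its second vertex is not adjacent to $x_0$, as $G$ has no triangle, and its later vertices have no neighbor in $P_1-u_1$.

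Similarly, by (N1)--(N3), the last edge of a right route is the only edge between $T$ and the rest of that route, and $xy$ is the only edge between $T$ and $R\cup J_2\cup\{x\}$. Since $T$ is bipartite and contains the edge $x_0y_0$, the two left routes, extended to $y$ by any paths of $T$, still have different parities.

A left route, $R$, a right route and a shortest path of $T$ between the two free ends form an induced cycle. We can choose the right route so that this cycle is odd. By Lemma \ref{lem:wheel}(a):
\begin{equation}\label{eq:sectors}
\text{each of $w$ and $x$ has at most one odd sector on $R$.}
\end{equation}

\noindent\emph{An odd cycle with three attachments.}
We claim that, by deleting vertices other than $p_1,p_2,x$ and collapsing even sectors, $G[R\cup J_2\cup\{x\}]$ can be turned into the following graph. It consists of an odd cycle $C$ with three distinct vertices $\alpha,\beta,\gamma$, and three disjoint pendant paths, possibly of length zero, from $\alpha$ to $p_1$, from $\beta$ to $p_2$ and from $\gamma$ to $x$. Moreover, the arc of $C$ between $\alpha$ and $\beta$ that avoids $\gamma$ has length at least 2.

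Suppose first that $x$ has an odd sector on $R$. It is unique by (\ref{eq:sectors}). Keep only $R$ and $x$, and collapse the even sectors of $x$. The claim holds with $\gamma=x$, and with $\alpha$ and $\beta$ the ends of the odd sector. So we may assume that all sectors of $x$ on $R$ are even.

If $w$ has an odd sector on $P_2$, let $Q$ be the one-vertex path $w$, and set $q=w$. Otherwise, let $Q$ be a shortest path in $J_2$ from $w$ to a vertex $q$ that has a neighbor in $uRp_2$. In both cases $Q$ is disjoint from $R$. Order $R$ from $p_1$ to $p_2$. Every edge between $Q$ and $R$ joins $w$ to a vertex $v$ before $f$, or joins $q$ to a vertex $v'$ after $f$. Both kinds occur, and for all such $v$ and $v'$,
\begin{equation}\label{eq:odd}
|vRv'|+|Q|\text{ is odd.}
\end{equation}
In the first case, this holds because $I$ is the only odd sector of $w$ on $R$. In the second case, $|vRu|$ is even. The closed walk formed by $uRv'$, the edge $v'q$, the path $Q$ and the walk $w\,a\,s\,z\,b\,c\,u$ lies within distance 3 of $z$, so it is even. This gives (\ref{eq:odd}). In particular, the neighbors of $w$ before $f$ are pairwise at even distance along $R$, and so are the neighbors of $q$ after $f$.

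Let $m$ be the first vertex of $R$ such that both $x$ and $Q$ have a neighbor in $p_1Rm$. Let $m'$ be the last vertex such that both have a neighbor in $m'Rp_2$. Then $f\in mRm'$. The vertices $m$ and $m'$ are not adjacent. Otherwise one of them would be $f$, and the other would be a neighbor of $x$, which gives a triangle, or a neighbor of $Q$, which contradicts $d(f,e_2)\ge6$. We keep only
\[p_1Rm,\qquad m'Rp_2,\qquad Q,\qquad x.\]

By (N2), $x$ is anticomplete to $Q$ and has no common neighbor with it. So one of $x,w$ has $m$ as its only neighbor in $p_1Rm$. The other has all its neighbors in this subpath before $m$, and its sectors there are even. Collapse them into a single neighbor $\alpha$. In the same way, one of $x,q$ is adjacent only to $m'$ in $m'Rp_2$, and we collapse the sectors of the other there into a single neighbor $\beta$.

If $m\ne m'$, then $Q$, $x$, $\alpha Rm$ and $m'R\beta$ form a cycle $C$, and we set $\gamma=x$. If $m=m'$, then $f$ is the only neighbor of $x$ on $R$. In this case $Q$ and $\alpha R\beta$ form a cycle $C$, and we set $\gamma=f$. All neighbors of $x$ are at even distance from one another along $R$, so $C$ is odd by (\ref{eq:odd}). The arc between $\alpha$ and $\beta$ that avoids $\gamma$ has $w$ in its interior. This proves the claim.

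\medskip\noindent\emph{The odd wheel.}
Choose a left route and a right route. Let $T'$ be a minimal connected subgraph of $T$ that contains $y$, $y_3$ and the first vertex of the left route. As above, $T'$ has no induced cycle of length more than 3, so it is a tree whose leaves are among these three vertices.

Add $T'$, the two routes and the edge $xy$ to the graph of the claim. By (N1)--(N3) there is no further edge, and the interiors of the collapsed sectors have no neighbor in the added part. So we get a $t$-minor of $G$ which is a subdivision of $K_4$. Its branch vertices are $\alpha,\beta,\gamma$ and a vertex $\theta$ of $T'$.

The subdivided triangle $\alpha\beta\gamma$ is $C$, which is odd. Since $T$ is bipartite, the parity of the subdivided triangle $\theta\alpha\gamma$ depends only on the left route, and changes with it. The same holds for $\theta\beta\gamma$ and the right route. Choose the routes so that both are odd. The four lengths have an even sum, so the fourth triangle is odd as well.

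Finally, the paths $\theta\alpha$, $\theta\beta$ and $\alpha\beta$ have length at least 2: the first two contain a route, and the third is covered by the claim. Every pair of disjoint edges of $K_4$ includes one of these three. So Lemma \ref{lem:wheel}(b) gives an odd wheel $t$-minor, a contradiction.
\end{proof}

\section{General case}

It remains to remove the short odd cycles. The next lemma is not new. Part (a) is due to Marcus \cite{Mar}, following Sbihi and Uhry \cite{SU}. Part (b) is due to Seb\H{o} (see \cite{BS}). Both are used in the same way in \cite{CCDOT}.

\begin{lemma}\label{lem:hit}
\begin{enumerate}[label=(\alph*)]
\item A $t$-perfect graph of odd girth at least $2\ell+1$, where $\ell\ge1$, has a stable set that meets every cycle of length $2\ell+1$.
\item An $h$-perfect graph with clique number $\omega\ge3$ has a stable set that meets every clique of size $\omega$.
\end{enumerate}
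\end{lemma}

\begin{proof}
Consider the constant vector with entries $\ell/(2\ell+1)$ in case (a), and $1/\omega$ in case (b). It satisfies the inequalities that describe the stable set polytope, so it is a convex combination of stable sets. It is tight on the cycles or cliques in question. Hence so is every stable set that appears with a positive coefficient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $G$ be $t$-perfect. Apply Lemma \ref{lem:hit}(a) for $\ell=1,\ldots,11$ in turn, deleting the stable set each time. The remaining graph is $t$-perfect and has odd girth at least 25. By Theorem \ref{th:GS} and Lemma \ref{lem:girth}, it is 12-colorable. So $\chi(G)\le 11+12=23$. If $G$ is triangle-free, the first deletion is not needed, and $\chi(G)\le22$.

Now let $G$ be $h$-perfect, with $\omega(G)\ge2$ (the other case is trivial). By Lemma \ref{lem:hit}(b), deleting at most $\omega(G)-2$ stable sets leaves a triangle-free $h$-perfect graph. Such a graph is $t$-perfect, so $\chi(G)\le\omega(G)-2+22$.
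\end{proof}

\section*{Concluding remark}

The largest chromatic number of a $t$-perfect graph now lies between 4 and 23. Our bound has two sources:
\begin{itemize}
\item eleven colors remove the short odd cycles, and the value 25 is dictated by Lemma \ref{lem:far}(b);
\item six colors are spent on the odd levels and six on the even levels.
\end{itemize}
Some further saving seems likely. However, as long as one stable set is deleted for each short odd length and the levels are colored separately, we do not expect this method to give four colors. A natural intermediate goal is to prove that $t$-perfect graphs of sufficiently large odd girth are 3-colorable.

\end{document}
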